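\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}

\newtheorem{thmintro}{Theorem}
\newtheorem{app}[thmintro]{Application}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exintro}[thmintro]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Frobenius twists of unstable modules]{Frobenius twists of unstable modules and the cohomology of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen The Cuong conjectured that the Frobenius twist is injective on the self-extensions of the unstable modules $\Phi^rF(1)$, as it is on extensions between strict polynomial functors. We disprove this conjecture, and its analogue at every odd prime. The twist is injective in degrees less than $2p^{r+1}$, and in the next range of degrees its kernel is computed by the cohomology of the Steenrod algebra. The proof rests on a periodicity theorem. As a further application, we find the whole cohomology of the Steenrod algebra inside the minimal injective resolution of $F(1)$.
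\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. We denote by $\A$ the Steenrod algebra if $p=2$, and the algebra of reduced powers if $p$ is odd. We let $\U$ be the category of unstable $\A$-modules. This category has an exact endofunctor $\Phi$, the \emph{Frobenius twist}, which multiplies degrees by $p$.

The category of strict polynomial functors of Friedlander and Suslin \cite{FS} has a Frobenius twist as well, and the two are related by a functor of Hai \cite{Hai} from strict polynomial functors to unstable modules. For strict polynomial functors, the twist induces injective maps on $\Ext$ \cite[Cor 1.3]{FFSS}. It is natural to ask how much of this property survives in $\U$.

The basic case is that of the free unstable module $F(1)$ on a generator of degree one, which corresponds to the identity functor $I$. We set
\[E_r^i=\Ext^i_\U(\Phi^rF(1),\Phi^rF(1))\;,\]
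and we consider the maps
\begin{equation}\label{eq-twist}
\Phi:E_r^i\to E_{r+1}^i\;.
\end{equation}
Their colimit is the Mac Lane cohomology of $\Fp$, which is one-dimensional in each even degree and zero in odd degrees \cite{FLS}. Nguyen The Cuong \cite{Cuong} studied the maps \eqref{eq-twist} for $p=2$ by means of the minimal injective resolution of $F(1)$. He proved that they are injective in low degrees and in some further families of degrees, and he conjectured that they are always injective. This would force every $E_r^i$ to have dimension at most one.

In this article we show that the conjecture is false, and we identify the obstruction.

\subsection{The main results}

Our first result settles the conjecture and its odd primary analogue.

\begin{thmintro}\label{thm-false}
Assume that $p=2$ and $r\ge 4$, or that $p$ is odd and $r\ge 2$. Then the map \eqref{eq-twist} fails to be injective for some $i$ with $2p^{r+1}<i<4p^{r+1}$.
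\end{thmintro}

We make no claim about the few positive values of $r$ which this statement leaves out. Theorem \ref{thm-false} comes from a description of the kernel of the twist in terms of the cohomology $H^{s,t}(\A)=\Ext^{s,t}_\A(\Fp,\Fp)$. For $p=2$, this is the second page of the Adams spectral sequence of the sphere.

\begin{thmintro}\label{thm-kernel}
Let $r\ge 0$.
\begin{enumerate}[(1)]
\item If $i<2p^{r+1}$, the map \eqref{eq-twist} is injective. In this range, $E_r^i\simeq\Fp$ if $i$ is even and is not a positive multiple of $2p^r$, and $E_r^i=0$ otherwise.
\item If $i=2ap^{r+1}+s+1$ with $1\le a\le p-1$ and $2\le s\le 2p^{r+1}-2$, there is an exact sequence
\[E_r^s\to H^{s,(p-1)p^r}(\A)\to E_r^i\xrightarrow{\ \Phi\ } E_{r+1}^i\;.\]
In particular, if $s$ is odd, the kernel of \eqref{eq-twist} is isomorphic to $H^{s,(p-1)p^r}(\A)$.
\end{enumerate}
\end{thmintro}

\begin{exintro}
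Take $p=2$ and $r=4$. The class $Ph_2\in H^{5,16}(\A)$, which detects a generator of the $2$-primary $11$-stem, yields a nonzero element in the kernel of
\[\Phi:\Ext^{70}_\U(\Phi^4F(1),\Phi^4F(1))\to \Ext^{70}_\U(\Phi^5F(1),\Phi^5F(1))\;.\]
\end{exintro}

Our main tool trades a large cohomological degree for a large number of twists in the second argument of $\Ext$. Note that every integer $i\ge2$ can be written in a unique way in the form $aT+s$ used below.

\begin{thmintro}[The periodicity theorem]\label{thm-period}
Let $v\ge 1$, let $T=2p^{v-1}$, and let $1\le a\le p-1$. There is a class $\epsilon\in\Ext_\U^{aT}(\Phi^vF(1),F(1))$ such that composition with $\epsilon$ is an isomorphism
\[\Ext^s_\U(M,\Phi^vF(1))\simeq \Ext_\U^{aT+s}(M,F(1))\quad\text{for $0\le s<T$,}\]
whenever $M$ is one of the modules $\Phi^rF(1)$, $r\ge0$, or $\Sigma^n\Fp$, $n\ge1$.
\end{thmintro}

The proof compares $F(1)$ with its derived localization away from nilpotent modules. The cohomology of this localization is given by the functor homology computations of Franjou, Lannes and Schwartz \cite{FLS}. The idea of using these computations to study resolutions of $F(1)$ is due to Cuong \cite{Cuong}, who also observed periodic patterns in the minimal resolution.

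\subsection{An application to injective resolutions}

The dimension of $\Ext^i_\U(\Sigma^n\Fp,F(1))$ is the multiplicity of the Brown--Gitler module $J(n)$ in the $i$-th term of the minimal injective resolution of $F(1)$. Some of these terms are computed in \cite{Cuong}. The next result shows that a complete computation would determine $H^{s,t}(\A)$ for all $s$ and $t$.

\begin{app}\label{app-resol}
Let $n\ge1$ and let $v\ge 0$ be the least integer such that $p^v\ge n$. Then $\Ext^i_\U(\Sigma^n\Fp,F(1))=0$ for $i\le 2p^v$, and
\[\Ext_\U^{2p^v+s+1}(\Sigma^n\Fp,F(1))\simeq H^{s,\,p^v-n}(\A)\quad\text{for $0\le s\le 2p^v-2$.}\]
\end{app}

\subsection{Organization of the paper}

Section \ref{sec-prereq} collects elementary facts about $\Ext$ in $\U$. Section \ref{sec-loc} recalls the results of functor homology that we need, and translates them into properties of a complex of unstable modules. We prove the periodicity theorem in section \ref{sec-period}, and we deduce the other results in section \ref{sec-applic}.

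\subsection{Some general notations and terminology}

\begin{enumerate}[$\bullet$]
\item The algebra $\A$ is generated by operations $P^i$ of degree $i(p-1)$, with $P^i=Sq^i$ if $p=2$. A graded $\A$-module is unstable if $P^ix=0$ for $i>|x|$. For odd $p$, our category $\U$ is thus the category of evenly graded unstable modules, with degrees divided by two, as in \cite{Kuhn}.
\item Unadorned $\Hom$ and $\Ext$ are taken in $\U$. If $C$ is a bounded below cochain complex, $\Ext^j(M,C)$ denotes the morphisms $M\to C[j]$ in the derived category. There is a spectral sequence
\begin{equation}\label{eq-ss}
\Ext^{j-t}(M,H^t(C))\Rightarrow \Ext^j(M,C)\;.
\end{equation}
\item We write $\Sigma^n$ for the module $\Sigma^n\Fp$, and we set $F=F(1)$ and $F_r=\Phi^rF(1)$.
\end{enumerate}

\section{Prerequisites on unstable modules}\label{sec-prereq}

The results of this section are standard, and we include their short proofs. We refer to \cite{Schwartz} for the following facts. The projective module $F(n)$ and the injective module $J(n)$ are characterized by
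\[\Hom(F(n),M)=M^n\;,\qquad \Hom(M,J(n))=(M^n)^*\;.\]
The module $F(n)$ is zero in degrees less than $n$. For $n\ge 1$, the module $J(n)$ is finite and concentrated in degrees $1,\dots,n$. Both are one-dimensional in degree $n$.

\subsection{Vanishing and stability}

\begin{lm}\label{lm-basic}
Let $M$ and $N$ be unstable modules.
\begin{enumerate}[(a)]
\item If $M$ is zero in degrees $<n$ and $N$ is zero in degrees $\ge n$, then $\Ext^*(M,N)=0$.
\item If $N$ is finite and concentrated in degrees $1,\dots,n$, then $\Ext^s(M,N)=0$ for $s\ge n$.
\item If $n\ge1$ and $0\le t\le (p-1)n$, then $\Ext^s(\Sigma^n,\Sigma^{n+t})\simeq H^{s,t}(\A)$ for all $s$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) The module $M$ has a resolution by direct sums of modules $F(j)$ with $j\ge n$, and these have no nonzero map to $N$.

(b) We use induction on $n$, the case $n=0$ being trivial. By d\'evissage we may assume that $N=\Sigma^n$. This module embeds in the injective module $J(n)$, and the induction hypothesis applies to the cokernel, which is concentrated in degrees $1,\dots,n-1$.

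(c) Let $Q$ be a resolution of $\Sigma^n$ by free $\A$-modules which are zero in degrees less than $n$. Let $\overline{Q}$ be its largest unstable quotient, which is a complex of projective objects of $\U$. The kernel of $Q\to\overline Q$ is generated by elements $P^iy$ with $i>|y|\ge n$, so it lies in degrees greater than $pn$. Hence the homology of the cone of $\overline Q\to\Sigma^n$ lies in degrees greater than $pn\ge n+t$. By (a), the groups $\Ext^*(\Sigma^n,\Sigma^{n+t})$ are therefore computed by the complex $\Hom(\overline Q,\Sigma^{n+t})=\Hom_\A(Q,\Sigma^{n+t})$.
\end{proof}

\subsection{The twists of $F(1)$}

The module $F$ is the span of the powers $x^{p^h}$, $h\ge 0$, in the polynomial algebra $\Fp[x]$ on a generator of degree one. The top operation $y\mapsto P^{|y|}y$ defines a natural transformation $\lambda_M:\Phi M\to M$. By iterating it, we identify $F_r$ with the span of the $x^{p^h}$ for $h\ge r$. We obtain short exact sequences
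\begin{equation}\label{eq-ses}
0\to F_{r+1}\to F_r\to\Sigma^{p^r}\to0\;.
\end{equation}

\begin{lm}\label{lm-twists}
Let $r\ge0$.
\begin{enumerate}[(a)]
\item The inclusion $F_r\subset F$ induces an isomorphism $E_r^*\simeq\Ext^*(F_r,F)$. Under these isomorphisms, the map \eqref{eq-twist} is restriction along $F_{r+1}\subset F_r$.
\item We have $\Ext^s(F_r,\Sigma^{p^r})=0$ for $s>0$.
\item We have $\Hom(F_r,F_{r+1})=0$, and for $s>0$ the inclusion $F_{r+1}\subset F_r$ induces an isomorphism $\Ext^s(F_r,F_{r+1})\simeq E_r^s$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Lemma \ref{lm-basic}(a) gives $\Ext^*(F_r,F/F_r)=0$, whence the isomorphism. By naturality of $\lambda$, every $\xi\in \Ext^*(F_r,F_r)$ satisfies $\lambda_{F_r}\circ\Phi\xi=\xi\circ\lambda_{F_r}$, which is the second assertion.

(b) The kernel of the surjection $F(p^r)\to F_r$ lies in degrees greater than $p^r$, so we may apply lemma \ref{lm-basic}(a).

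(c) The first assertion holds because $F_r$ is generated in degree $p^r$. For the second one, we apply $\Ext^*(F_r,-)$ to \eqref{eq-ses}. The map $\Hom(F_r,F_r)\to\Hom(F_r,\Sigma^{p^r})$ is onto, and we conclude with (b).
\end{proof}

From now on we identify $E_r^*$ with $\Ext^*(F_r,F)$.

\section{Localization and functor homology}\label{sec-loc}

This section introduces a complex $Y$ whose cohomology is known, and which carries the operators responsible for periodicity.

\subsection{Recollections}

Let $\F$ be the category of functors from finite-dimensional $\Fp$-vector spaces to $\Fp$-vector spaces. We denote by $\Gamma^n$ the $n$-th divided power functor, so that $\Gamma^1=I$. The following is part of the work of Henn, Lannes and Schwartz \cite{HLS}. See also \cite{Kuhn}, which uses our conventions at odd primes.

\begin{thm}\label{thm-HLS}
There is an exact functor $f:\U\to\F$ with a right adjoint $m$. It sends $F(n)$ to $\Gamma^n$, and it vanishes on the finite modules concentrated in positive degrees. The unit $F\to m(I)$ is an isomorphism.
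\end{thm}

In particular, the inclusion $F_r\subset F$ identifies $f(F_r)$ with $I$. We set $E_\infty^*=\Ext^*_\F(I,I)$. The next theorem is proved in \cite{FLS}. Its second part is stated there for $\Ext^*_\F(I,S^n)$, and our version follows by duality.

\begin{thm}\label{thm-FLS}
The Yoneda algebra $E^*_\infty$ is
\[E_\infty^*=\Fp[e_0,e_1,\dots]/(e_0^p,e_1^p,\dots)\;,\qquad |e_h|=2p^h\;.\]
The $E_\infty^*$-module $\Ext^*_\F(\Gamma^n,I)$ is zero if $n$ is not a power of $p$. For $n=p^h$ it is isomorphic to $E_\infty^*/(e_0,\dots,e_{h-1})$.
\end{thm}

\subsection{The derived localization of $F(1)$}

We choose an injective resolution of $I$ in $\F$, and we let $Y$ be its image under $m$. Since $f$ is exact, $Y$ is a complex of injective unstable modules, and adjunction gives
\begin{equation}\label{eq-adj}
\Ext^*(M,Y)\simeq\Ext^*_\F(f(M),I)\;.
\end{equation}
Every $e\in E_\infty^d$ yields a morphism $e:Y\to Y[d]$, which acts on \eqref{eq-adj} by composition with $e$. We have $H^0(Y)=F$. Taking $M=F(n)$ in \eqref{eq-adj}, we see that the degree $n$ part of $H^t(Y)$ is $\Ext^t_\F(\Gamma^n,I)$.

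We define a complex $X$ by the distinguished triangle
\begin{equation}\label{eq-X}
F\to Y\to X\to F[1]\;.
\end{equation}
Theorem \ref{thm-FLS} describes its cohomology as follows.

\begin{lm}\label{lm-X}
We have $H^t(X)=0$ for $t\le0$. For $t>0$, the module $H^t(X)=H^t(Y)$ is one-dimensional in the degrees $p^h$ such that $2p^h$ divides $t$, and it is zero in all other degrees.
\end{lm}

Together with lemma \ref{lm-basic}(a) and the spectral sequence \eqref{eq-ss}, this gives a vanishing result that we use three times.

\begin{lm}\label{lm-vanish}
Let $v\ge0$, and assume that $M$ is zero in degrees $\le p^{v-1}$. Then $\Ext^j(M,X)=0$ for $j<2p^v$.
\end{lm}

\section{The periodicity theorem}\label{sec-period}

In this section we prove theorem \ref{thm-period}. We keep its notations, and we set $d=aT$ and $e=e_{v-1}^a\in E_\infty^d$. Note that $d+T\le 2p^v$. The proof has three steps.

\subsubsection*{Step 1: Construction of $\epsilon$}

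By lemma \ref{lm-vanish}, $\Ext^d(F_v,X)=0$. Hence the composite $F_v\to Y\xrightarrow{e}Y[d]$ lifts to a morphism $\epsilon:F_v\to F[d]$. We complete it to a morphism of distinguished triangles, in which $Z$ is the cone of $F_v\to Y$:
\begin{equation}\label{eq-triangles}
\begin{tikzcd}
F_v\ar{r}\ar{d}{\epsilon}& Y\ar{r}\ar{d}{e}& Z\ar{r}\ar{d}{\overline e}& F_v[1]\ar{d}\\
F[d]\ar{r}& Y[d]\ar{r}& X[d]\ar{r}& F[d+1]
\end{tikzcd}\;.
\end{equation}

\begin{lm}\label{lm-cohom}
The map $H^t(\overline e):H^t(Z)\to H^{t+d}(X)$ is an isomorphism for $0\le t<T$.
\end{lm}

\begin{proof}
We have $H^0(Z)=F/F_v$ and $H^t(Z)=H^t(Y)$ for $t>0$. Thus $H^t(Y)\to H^t(Z)$ is onto, and $H^t(\overline e)$ is induced by multiplication by $e$. Its source and its target are concentrated in degrees of the form $p^h$.

If $h\ge v$, both are zero in degree $p^h$, because $0\le t<t+d<2p^v$. If $h<v$, then $2p^h$ divides $d$. So in degree $p^h$ both are zero unless $2p^h$ divides $t$, in which case both are one-dimensional. Since $t<2p^{v-1}$, the source is then spanned by a monomial in $e_h,\dots,e_{v-2}$. The product of this monomial with $e_{v-1}^a$ is nonzero in $E_\infty^*/(e_0,\dots,e_{h-1})$.
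\end{proof}

\subsubsection*{Step 2: The cone of $\overline e$}

Unlike $Z$, the complex $X[d]$ may have cohomology in negative degrees. The point of this step is that these cohomology modules have such a small injective dimension that they do not contribute.

\begin{lm}\label{lm-cone}
For every unstable module $M$, the map $\Ext^j(M,Z)\to\Ext^{j+d}(M,X)$ induced by $\overline e$ is bijective for $-1\le j\le T-2$, and injective for $j=T-1$.
\end{lm}

\begin{proof}
Let $C$ be the cone of $\overline e$. By lemma \ref{lm-cohom}, we have $H^t(C)=0$ for $0\le t\le T-2$, and $H^t(C)\simeq H^{t+d}(X)$ for $t<0$.

Let $t<0$ and assume that $H^t(C)$ is nonzero in degree $p^h$. By lemma \ref{lm-X}, the integer $t+d$ is a positive multiple of $2p^h$. Since $t+d<2p^v$, we have $h<v$. So $2p^h$ divides $d$, and therefore it divides $t$. This shows that $|t|\ge2$ and that the finite module $H^t(C)$ is concentrated in degrees $1,\dots,|t|/2$. For $j\ge-1$ we have
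\[j-t\ge |t|-1\ge |t|/2\;,\]
so $\Ext^{j-t}(M,H^t(C))=0$ by lemma \ref{lm-basic}(b).

The spectral sequence \eqref{eq-ss} now gives $\Ext^j(M,C)=0$ for $-1\le j\le T-2$. The result follows from the long exact sequence of the cone and from the vanishing of $\Ext^{-1}(M,Z)$.
\end{proof}

\subsubsection*{Step 3: End of the proof}

\begin{proof}[Proof of theorem \ref{thm-period}]
We claim that $e:\Ext^j(M,Y)\to\Ext^{j+d}(M,Y)$ is bijective for $-1\le j<T$. If $M=\Sigma^n$, both sides vanish by \eqref{eq-adj}. If $M=F_r$, this is the map $E_\infty^j\to E_\infty^{j+d}$ given by multiplication by $e_{v-1}^a$, and the claim follows from theorem \ref{thm-FLS}.

Let $0\le s<T$. Diagram \eqref{eq-triangles} maps the exact sequence
\[\Ext^{s-1}(M,Y)\to\Ext^{s-1}(M,Z)\to\Ext^s(M,F_v)\to\Ext^s(M,Y)\to\Ext^s(M,Z)\]
to the corresponding exact sequence centered at $\Ext^{s+d}(M,F)$. The first and fourth maps are bijective by the claim. By lemma \ref{lm-cone}, the second map is bijective and the fifth is injective. We conclude by the five lemma.
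\end{proof}

\section{Applications}\label{sec-applic}

\subsection{The kernel of the Frobenius twist}

Composition with $F\to Y$ yields maps $\rho:E_r^*\to\Ext^*(F_r,Y)=E_\infty^*$. By lemma \ref{lm-twists}(a), they satisfy $\rho\circ\Phi=\rho$.

\begin{proof}[Proof of theorem \ref{thm-kernel}(1)]
It suffices to show that $\rho:E_r^i\to E_\infty^i$ is bijective for $i<2p^{r+1}$, except when $i$ is a positive multiple of $2p^r$, and that $E_r^i=0$ in the latter case.

If $i<2p^r$, then $\rho$ is bijective by lemma \ref{lm-vanish} and the triangle \eqref{eq-X}. Otherwise we write $i=2ap^r+s$ with $1\le a\le p-1$ and $0\le s<2p^r$. Theorem \ref{thm-period} with $v=r+1$ gives
\[\Ext^s(F_r,F_{r+1})\simeq E_r^i\;.\]
By lemma \ref{lm-twists}(c), the left hand side is zero if $s=0$, and it is isomorphic to $E_r^s\simeq E_\infty^s$ if $s>0$. In the second case, the left square of \eqref{eq-triangles} identifies $\rho:E_r^i\to E_\infty^i$ with multiplication by $e_r^a$ from $E_\infty^s$ to $E_\infty^i$. This map is bijective.
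\end{proof}

\begin{proof}[Proof of theorem \ref{thm-kernel}(2)]
We apply theorem \ref{thm-period} with $v=r+2$ to the modules $F_r$ and $F_{r+1}$. Composition with $\epsilon$ commutes with restriction, so $\Phi:E_r^i\to E_{r+1}^i$ identifies with the left vertical map of the commutative diagram
\[
\begin{tikzcd}
\Ext^{s+1}(F_r,F_{r+2})\ar{r}{u}\ar{d}{\res}&\Ext^{s+1}(F_r,F_{r+1})\ar{r}{\simeq}& E_r^{s+1}\ar{d}{\Phi}\\
\Ext^{s+1}(F_{r+1},F_{r+2})\ar{rr}{\simeq}&& E_{r+1}^{s+1}
\end{tikzcd}\;.
\]
The horizontal maps are induced by inclusions, and the two isomorphisms come from lemma \ref{lm-twists}(c). The right vertical map is injective by part (1), since $s+1<2p^{r+1}$. Hence $\res$ and $u$ have the same kernel. The short exact sequence $0\to F_{r+2}\to F_{r+1}\to\Sigma^{p^{r+1}}\to 0$ now gives an exact sequence
\[\Ext^s(F_r,F_{r+1})\to\Ext^s(F_r,\Sigma^{p^{r+1}})\to E_r^i\xrightarrow{\ \Phi\ }E_{r+1}^i\;.\]

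Its first term is $E_r^s$ by lemma \ref{lm-twists}(c). To compute the second term, we apply $\Ext^*(-,\Sigma^{p^{r+1}})$ to \eqref{eq-ses}. By lemma \ref{lm-twists}(b), $\Ext^j(F_{r+1},\Sigma^{p^{r+1}})$ vanishes for $j>0$. Since $s\ge2$, we obtain
\[\Ext^s(F_r,\Sigma^{p^{r+1}})\simeq\Ext^s(\Sigma^{p^r},\Sigma^{p^{r+1}})\simeq H^{s,(p-1)p^r}(\A)\;,\]
where the last isomorphism is lemma \ref{lm-basic}(c). Finally, if $s$ is odd then $E_r^s=0$ by part (1).
\end{proof}

\subsection{The counterexamples}

It remains to find classes of odd cohomological degree in the cohomology of $\A$.

\begin{lm}\label{lm-classes}
Under the hypotheses of theorem \ref{thm-false}, there is an odd integer $s$ such that $3\le s\le p^r$ and $H^{s,(p-1)p^r}(\A)\ne0$.
\end{lm}

\begin{proof}
The augmentation ideal of $\A$ lies in degrees $\ge p-1$, so $H^{s,t}(\A)=0$ for $t<s(p-1)$. Hence the bound $s\le p^r$ is automatic.

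Assume first that $p=2$. We use two classical families near the Adams vanishing line, see \cite[Section 3.4]{Ravenel}. If $r\ge4$ is even, then $2^r=12k+4$ with $k\ge1$. The periodic class $P^kh_2\in H^{4k+1,12k+4}(\A)$ of Adams \cite{Adams} is nonzero, and we take $s=4k+1$. If $r\ge5$ is odd, then $2^r=12j-4$ with $j\ge3$ odd. For odd $j$, the generator of the $2$-primary image of $J$ in the stem $8j-1$ has Adams filtration $4j-3$ \cite{DM}. Hence $H^{4j-3,12j-4}(\A)\neq0$, and we take $s=4j-3$.

Assume now that $p$ is odd, and set $t_0=(p-1)p^r$. By Milnor's theorem \cite{Milnor}, the dual of $\A$ is a polynomial algebra on generators of degrees $p^h-1$, $h\ge1$. Therefore
\[\sum_{s,t}(-1)^s\dim H^{s,t}(\A)\,z^t=\prod_{h\ge1}\big(1-z^{p^h-1}\big)\;.\]
The coefficient of $z^{t_0}$ is zero. Indeed $p^h-1>t_0$ for $h>r$, while
\[\sum_{h=1}^r(p^h-1)<\frac{p^{r+1}}{p-1}\le t_0\;.\]
Thus the even part and the odd part of $H^{*,t_0}(\A)$ have the same dimension.

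Recall from \cite{Liulevicius} or \cite[Chapter 3]{Ravenel} that $H^{1,t_0}(\A)$ is one-dimensional, and that there are nonzero classes $b_j\in H^{2,(p-1)p^{j+1}}(\A)$ for $j\ge0$. The class $b_0$ restricts to the polynomial generator of the cohomology of the subalgebra $\Fp[P^1]/((P^1)^p)$, so it is not nilpotent. Since $r\ge2$, the classes $b_{r-1}$ and $b_0^{p^{r-1}}$ lie in distinct even degrees of $H^{*,t_0}(\A)$. The odd part has therefore dimension at least two, so it is not concentrated in degree one.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-false}]
Let $s$ be given by lemma \ref{lm-classes}. Then $s\le p^r\le 2p^{r+1}-2$. By theorem \ref{thm-kernel}(2) with $a=1$, the map \eqref{eq-twist} has a nonzero kernel in degree $i=2p^{r+1}+s+1$.
\end{proof}

\subsection{The minimal injective resolution of $F(1)$}

\begin{proof}[Proof of application \ref{app-resol}]
We have $\Ext^*(\Sigma^n,Y)=0$, so $\Ext^i(\Sigma^n,F)\simeq\Ext^{i-1}(\Sigma^n,X)$. Since $n>p^{v-1}$, this vanishes for $i\le2p^v$ by lemma \ref{lm-vanish}.

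By lemma \ref{lm-basic}(a), $\Ext^*(\Sigma^n,F/F_v)=0$. Hence $\Ext^i(\Sigma^n,F_v)$ also vanishes for $i\le 2p^v$. For $0\le s\le 2p^v-2$ we obtain isomorphisms
\[H^{s,\,p^v-n}(\A)\simeq\Ext^s(\Sigma^n,\Sigma^{p^v})\simeq\Ext^{s+1}(\Sigma^n,F_{v+1})\simeq\Ext^{2p^v+s+1}(\Sigma^n,F)\;.\]
The first one is lemma \ref{lm-basic}(c), which applies because $p^v\le pn$. The second one is the connecting map of $0\to F_{v+1}\to F_v\to\Sigma^{p^v}\to0$. The third one is theorem \ref{thm-period}, with $v+1$ in place of $v$ and $a=1$.
\end{proof}

\end{document}
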